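\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\title{Automatic continuity without the Steinhaus property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Kal}{\mathscr{K}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\newcommand{\pause}{\smallskip\begin{center}* \kern5mm * \kern5mm *\end{center}\smallskip}

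\begin{document}

\begin{abstract}
A Polish group is \emph{Steinhaus} if one fixed power of every symmetric, countably syndetic subset is an identity neighborhood. Rosendal and Solecki proved that all homomorphisms from such a group to separable groups are continuous, and this has become the standard criterion for automatic continuity.

We show that the converse fails, even for a simple, doubly transitive, oligomorphic permutation group. We also show that Steinhaus groups can have arbitrarily large optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}
\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
Patience et longueur de temps\\
Font plus que force ni que rage.
\begin{flushright}\upshape\small
--- La Fontaine, \textit{Le Lion et le Rat.}
\end{flushright}
\end{minipage}
\end{flushright}

\bigskip
Call a subset $W$ of a group $G$ \textbf{large} if it is symmetric, contains the identity and has countably many left translates that cover $G$. A Polish group is \textbf{$k$-Steinhaus} if $W^k$ is an identity neighborhood for every large $W$. It is \textbf{Steinhaus} if this holds for some $k$, and the least such $k$ is its \textbf{exponent}.

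Rosendal and Solecki~\cite{RS} introduced this notion and showed that it implies \textbf{automatic continuity}: every homomorphism from the group to a separable topological group is continuous. They proved it for $\Aut(\Qb,<)$ and for the homeomorphism groups of the Cantor set, the line and the circle. It also holds for groups with ample generics~\cite{KR}, for homeomorphism groups of compact manifolds~\cite{Rosendal,Mann}, for the isometry group of the Urysohn space~\cite{Sabok}, for many big mapping class groups~\cite{BDR} and for unit groups of irreducible continuous rings~\cite{BS}. The survey~\cite{RSu} describes it as the main tool for establishing automatic continuity.

Is the criterion also necessary? To our knowledge, this has been open since the notion was introduced. The answer is no.

\begin{thm}\label{thm:main}
There is a closed subgroup $K$ of $\Sym(\Nb)$ with the following properties.
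\begin{enumerate}[(i)]
\item Every homomorphism from $K$ to a separable topological group is continuous.
\item The Polish group $K$ is not Steinhaus.
\item The abstract group $K$ is simple, and its action on $\Nb$ is doubly transitive and oligomorphic.
\end{enumerate}
\end{thm}

Here \textbf{oligomorphic} means that there are finitely many orbits on $r$-tuples for each $r$. The two properties therefore differ already among automorphism groups of $\aleph_0$-categorical structures.

\pause

A homomorphism to a separable group provides large sets $W_0, W_1, \ldots$ with $W_{n+1}^2\se W_n$. The Steinhaus property also concerns large sets that admit only a finite chain of this kind. Our first task is to find groups where such chains are long, but all terminate.

For $m\geq 2$, let $T_m$ be the group of permutations of $\Qb/m\Zb$ that preserve the cyclic order and commute with the rotation by~$1$. Each of its elements is within distance~$2$ of an integral rotation, whereas the circle has length~$m$. In the countable power of $T_m$, an ultrafilter turns this into an obstruction that is present in every identity neighborhood.

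\begin{thm}\label{thm:exponent}
The Polish group $T_m^\Nb$ is Steinhaus. Its exponent lies between $m/4$ and $Cm$, where $C$ is an absolute constant.
\end{thm}

\noindent
In particular, no exponent is common to all Steinhaus groups. For comparison, ample generics give exponent at most $10$, and the countable power of the homeomorphism group of the Cantor set has exponent at most $108$, see~\cite{RS}.

One cannot conclude by taking the product over all $m$. Indeed, for a non-principal ultrafilter $\sU$, the formula $g\mapsto \lim_{\sU} g_m(0)/m$ defines a discontinuous homomorphism $\prod_m T_m\to\Rb/\Zb$. We prevent the circles from interacting by letting each of them appear only in a point stabilizer.

\begin{thm}\label{thm:wreath}
The Polish group
$$G=\prod_{m\geq 2}\big(T_m^\Nb\wr\Sym(\Nb)\big)$$
has automatic continuity and is not Steinhaus.
\end{thm}

This group is neither oligomorphic nor simple. A generic labelling of tuples, in the manner of Cherlin and Hrushovski (compare~\cite{EH}), makes it a retract of an oligomorphic group $\Gamma$. The kaleidoscopic groups of Duchesne, Monod and Wesolek~\cite{DMW} then realize $\Gamma$ as the local action of a simple group of homeomorphisms of a dendrite. We prove that automatic continuity survives both operations.

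\begin{rmk}
For each $k$, we produce a large set whose $k$th power is not an identity neighborhood, and this set depends on $k$. We do not know whether a Polish group with automatic continuity can contain a single large set none of whose powers is an identity neighborhood.
\end{rmk}

\subsection*{Guide to the proofs}
Our continuity arguments rest on Lemma~\ref{lem:corner} and Proposition~\ref{prop:tail}, which are purely algebraic. Theorem~\ref{thm:exponent} is proved in Section~\ref{sec:circles} and Theorem~\ref{thm:wreath} in Section~\ref{sec:hiding}. The oligomorphic group comes from Proposition~\ref{prop:oligo}. Theorem~\ref{thm:main} is assembled at the end of Section~\ref{sec:simple}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
\subsection{Notation}
We take $0\in\Nb$ and $[a,b]=aba\inv b\inv$. Permutation groups of countable sets carry the topology of pointwise convergence. Wreath products are unrestricted: $H\wr\Sym(\Omega)=H^\Omega\rtimes\Sym(\Omega)$, with the product topology.

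Let $P$ be a permutation group of a set $X$ and let $Y\se X$. Then $P_{(Y)}$ consists of the elements that are the identity on $Y$, and $P[Y]$ of those that are the identity outside $Y$. We say that the latter are \textbf{supported} in $Y$.

\subsection{Large sets}
The following facts are standard, compare~\cite[\S1]{RS}.

\begin{lem}\leavevmode\label{lem:large}
\begin{enumerate}[(i)]
\item If $\varphi\colon P\to G$ is a homomorphism and $W$ is large in $G$, then $\varphi\inv(W^2)$ is large in $P$.\label{pt:pull}
\item Let $\pi\colon G\to H$ be a homomorphism to a separable topological group. For every identity neighborhood $V\se H$ and every $k\geq1$, there is a large $W\se G$ with $\pi(W^k)\se V$.\label{pt:hom}
\item Let $G$ be a $k$-Steinhaus Polish group. If an open subgroup $U$ of $G$ admits a continuous homomorphism $q$ onto a Polish group $Q$, then $Q$ is $k$-Steinhaus.\label{pt:quot}
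\end{enumerate}
\end{lem}

\begin{proof}
For~\eqref{pt:pull}, write $G=\bigcup_i g_iW$. If $\varphi\inv(g_iW)$ contains an element $p_i$, then it is contained in $p_i\varphi\inv(W^2)$.

For~\eqref{pt:hom}, take a symmetric open identity neighborhood $V_0$ with $V_0^{2k}\se V$. It is large by separability, and we set $W=\pi\inv(V_0^2)$.

For~\eqref{pt:quot}, let $W$ be large in $Q$. Then $q\inv(W)$ is large in $U$, and hence in $G$, because $U$ has countable index. Thus $q\inv(W)^k$ is an identity neighborhood. So is its image $W^k$, by the open mapping theorem.
\end{proof}

\begin{lem}\label{lem:product}
Suppose that a Polish group $G$ is the product set $G_1\cdots G_r$ of finitely many closed subgroups. A homomorphism $\pi$ from $G$ to a separable group is continuous as soon as it is continuous on each $G_i$.
\end{lem}

\begin{proof}
Let $O$ be open in the target. The set of $(g_1,\ldots,g_r)\in\prod_i G_i$ with $\pi(g_1)\cdots\pi(g_r)\in O$ is open, and multiplication maps it onto $\pi\inv(O)$. Hence $\pi\inv(O)$ is analytic and has the Baire property~\cite[21.6]{Kechris}. A Baire measurable homomorphism from a Polish group to a separable group is continuous~\cite[9.10]{Kechris}.
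\end{proof}

\subsection{Known sources of continuity}
A Polish group $G$ has \textbf{ample generics} if, for every $r$, the diagonal conjugation action on $G^r$ has a comeager orbit. This property passes to countable products, since a countable product of comeager sets is comeager.

\begin{thm}\leavevmode\label{thm:known}
\begin{enumerate}[(i)]
\item The group $\Aut(\Qb,<)$ is Steinhaus~\cite{RS}.\label{pt:Q}
\item Polish groups with ample generics have automatic continuity, and $\Sym(\Nb)$ has ample generics~\cite{KR}.\label{pt:ample}
\item Every finite structure $A$ in a finite relational language is a substructure of a finite structure $B$ such that all partial automorphisms of $A$ extend to automorphisms of $B$~\cite{Herwig}.\label{pt:Herwig}
\item Consider a Fra\"\i ss\'e class of finite relational structures that is closed under free amalgamation. If for each of its members $A$ it contains some $B$ as in~\eqref{pt:Herwig}, then the automorphism group of its limit has ample generics.\label{pt:crit}
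\end{enumerate}
\end{thm}

Point~\eqref{pt:crit} goes back to~\cite{HHLS}. It is a special case of~\cite[Theorem~6.2]{KR}, which requires joint embedding and weak amalgamation for structures equipped with $r$ partial automorphisms. Indeed, those equipped with $r$ total automorphisms are cofinal, and they can be amalgamated freely.

\section{Compressible subgroups}
Given an element $a$ of a group $A$, we write $a^{(i)}\in A^\Nb$ for the sequence with entry $a$ at place $i$ and $1$ elsewhere.

\begin{defn}
A subgroup $A$ of a group $P$ is \textbf{compressible} if there are $f\in P$, $t\in A$ and a homomorphism $\rho\colon A^\Nb\to A$ such that
$$\rho(a^{(0)})=faf\inv \quad\text{and}\quad t\,\rho(a_0,a_1,\ldots)\,t\inv=\rho(1,a_0,a_1,\ldots)$$
for all $a,a_0,a_1,\ldots$ in $A$.
\end{defn}

If each $A_n$ is compressible in $P_n$, then $\prod_n A_n$ is compressible in $\prod_n P_n$, with $f$, $t$ and $\rho$ defined coordinatewise. Our examples all arise as follows.

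\begin{lem}\label{lem:geom}
Let $P$ be a permutation group of $X$ and let $Y\se X$. Suppose that $f\in P$ and $t\in P[Y]$ are such that the sets $Y_i=t^ifY$, for $i\in\Nb$, are disjoint subsets of $Y$. Suppose also that every family of elements $p_i\in P[Y_i]$ patches to an element of $P$ that is the identity outside $\bigcup_iY_i$. Then $P[Y]$ is compressible in $P$.
\end{lem}

\begin{proof}
Define $\rho(a_0,a_1,\ldots)$ by patching the elements $(t^if)a_i(t^if)\inv$.
\end{proof}

The next lemma combines three classical devices: the diagonal argument of~\cite{DNT,RS}, the use of commutators to confine supports as in~\cite{Rosendal,Mann}, and Anderson's infinite repetition~\cite{Anderson}.

\begin{lem}\label{lem:corner}
Let $A\leq P\leq G$, with $A$ compressible in $P$, and let $W$ be large in $G$. Then there is $h\in P$ with $hAh\inv\se A\cap W^8$.
\end{lem}

\begin{proof}
Write $G=\bigcup_{i\in\Nb}g_iW$. We claim that every homomorphism $\theta\colon A^\Nb\to G$ admits an index $i$ with the following property:
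\begin{equation}\label{eq:full}
\text{for all $a\in A$ there is $\alpha\in A^\Nb$ with $\alpha_i=a$ and $\theta(\alpha)\in W^2$.}
\end{equation}
Indeed, for some $i$ the $i$th projection maps $\theta\inv(g_iW)$ onto $A$. Otherwise we could choose an omitted value $a_i$ for each $i$, and $\theta(a_0,a_1,\ldots)$ would lie in no $g_iW$. For such an $i$, take $\alpha',\alpha''\in\theta\inv(g_iW)$ with $\alpha'_i=1$ and $\alpha''_i=a$. Then $\alpha=(\alpha')\inv\alpha''$ is as claimed.

Set $f_l=t^lf$, so that $\rho(a^{(l)})=f_laf_l\inv$ for all $l$. In particular, each $f_l$ conjugates $A$ into itself. Let $i$ satisfy~\eqref{eq:full} for $\rho$, and let $j$ satisfy it for the homomorphism $\beta\mapsto\rho(\rho(\beta)^{(i)})$. Given $a,b\in A$, we can choose $\alpha,\beta\in A^\Nb$ with $\alpha_i=\rho(a^{(j)})$ and $\beta_j=b$ such that both
$$u=\rho(\alpha)\quad\text{and}\quad v=\rho\big(\rho(\beta)^{(i)}\big)$$
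lie in $W^2$. Then $W^8$ contains
$$[u,v]=\rho\big([\alpha_i,\rho(\beta)]^{(i)}\big)=f_i\,\rho\big([a^{(j)},\beta]\big)f_i\inv=f_if_j\,[a,b]\,(f_if_j)\inv.$$
Finally, every element of $fAf\inv$ is a commutator of two elements of $A$, since $faf\inv=[\rho(a,a,\ldots),t]$. We can thus take $h=f_if_jf$.
\end{proof}

In an infinite product, the conjugation by $h$ can be removed at the cost of finitely many coordinates.

\begin{prop}\label{prop:tail}
Let $A_n$ be compressible in $P_n$ for each $n\in\Nb$, and let $W$ be large in a group containing $\prod_nP_n$. Then there is $n_0$ such that $\prod_{n\geq n_0}A_n\se W^{12}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:corner} to $A=\prod_nA_n$. We obtain $h=(h_n)$ such that $hAh\inv\se W^8$ and $h_nA_nh_n\inv\se A_n$ for all $n$. For each real $r>0$, consider the element
$$w_r=\big(h_n^{\lfloor rn\rfloor}\big)_{n\in\Nb}.$$
By uncountability, there are $r<s$ such that $w_r$ and $w_s$ lie in the same left translate of $W$. Thus $w=w_r\inv w_s\in W^2$. For $n$ at least some $n_0$, the $n$th coordinate of $w$ is a positive power of $h_n$, and so it conjugates $A_n$ into $h_nA_nh_n\inv$. Therefore
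$$\prod_{n\geq n_0}A_n\ \se\ w\inv(hAh\inv)w\ \se\ W^{12},$$
as required.
\end{proof}

\section{Long circles}\label{sec:circles}
Let $\widetilde T$ be the group of increasing bijections of $\Qb$ that commute with $z\colon x\mapsto x+1$. Every $f\in\widetilde T$ satisfies
\begin{equation}\label{eq:defect}
|f(x)-x-f(0)|<1\qquad(x\in\Qb).
\end{equation}
For $m\geq2$, the group $T_m$ of the introduction is $\widetilde T/\langle z^m\rangle$. It is a closed permutation group of $\Qb/m\Zb$. Restriction to $(0,1)$ identifies the stabilizer of $0$ with $\Aut(\Qb,<)$. This stabilizer already acts oligomorphically on $\Qb/m\Zb$, and hence so does $T_m$. In this section, all intervals are intervals of $\Qb$.

\subsection{The lower bound}
\begin{prop}\label{prop:lower}
If $T_m^\Nb$ is $k$-Steinhaus, then $k\geq m/4$.
\end{prop}

\begin{proof}
Let $d$ be the quotient metric on $\Qb/m\Zb$, and put $|f|=\sup_xd(f(x),x)$ for $f\in T_m$. Then $|f\inv|=|f|$ and $|ff'|\leq|f|+|f'|$. Fix a non-principal ultrafilter $\sU$ on $\Nb$ and define
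$$W=\big\{g\in T_m^\Nb:\ |g_n|\leq2\text{ for $\sU$-almost all }n\big\}.$$
By~\eqref{eq:defect}, each $f\in T_m$ admits $j\in\{0,\ldots,m-1\}$ with $|z^{-j}f|\leq2$. Given $g\in T_m^\Nb$, one value of $j$ works for $\sU$-almost all coordinates. Hence the $m$ translates of $W$ by the constant sequences $z^j$ cover $T_m^\Nb$, and $W$ is large.

Every $g\in W^k$ satisfies $|g_n|\leq2k$ for $\sU$-almost all $n$. On the other hand, every identity neighborhood contains a sequence that is eventually equal to the rotation by $m/2$. If $W^k$ is an identity neighborhood, it follows that $2k\geq m/2$.
\end{proof}

\subsection{Around the circle in small steps}
For $s\in\{0,\frac12\}$, let $A_s\leq T_m$ be the image of the pointwise stabilizer of $[s,s+\frac14]$ in $\widetilde T$.

\begin{lem}\label{lem:steps}
Both groups $A_s$ are compressible in $T_m$, and
$$T_m=(A_{1/2}A_0)^{8m+16}.$$
\end{lem}

\begin{proof}
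Let $P$ be the stabilizer of $s+\frac18$, viewed as the group of increasing bijections of $(s+\frac18,s+\frac98)$. Then $A_s=P[Y]$ for $Y=(s+\frac14,s+1)$. Choose $y\in Y$, then $t\in P[Y]$ with $t(y)>y$, and then $f\in P$ mapping $Y$ onto $(y,t(y))$. Lemma~\ref{lem:geom} shows that $A_s$ is compressible.

For the factorization, suppose first that $g\in\widetilde T$ satisfies $x\leq g(x)\leq x+\frac18$ for all $x$. The interval $[0,\frac14]$ and its image under $g$ both lie in $(-\frac14,\frac12)$, which is one of the gaps of $[\frac12,\frac34]+\Zb$. Hence some $b\in\widetilde T$ is the identity on $[\frac12,\frac34]$ and agrees with $g$ on $[0,\frac14]$. The image of $g=b\,(b\inv g)$ in $T_m$ thus lies in $A_{1/2}A_0$.

An arbitrary element of $T_m$ has a lift $g$ with $1\leq g(0)<m+1$. By~\eqref{eq:defect}, we have $x<g(x)<x+m+2$ for all $x$. The maps
$$g_j(x)=\min\big(g(x),\,x+j/8\big),\qquad 0\leq j\leq 8m+16,$$
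belong to $\widetilde T$, because the minimum of two increasing bijections of $\Qb$ is again one. They lead from the identity to $g$, and each $g_{j+1}g_j\inv$ is of the type treated above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The lower bound is Proposition~\ref{prop:lower}. Let $W$ be large in $T_m^\Nb$. Applying Proposition~\ref{prop:tail} twice, we find $n_0\geq1$ such that $W^{12}$ contains both $\prod_{n\geq n_0}A_0$ and $\prod_{n\geq n_0}A_{1/2}$. Lemma~\ref{lem:steps} gives
$$\prod_{n\geq n_0}T_m\ \se\ W^{24(8m+16)}.$$
The product of the first $n_0$ factors has an open subgroup $U\cong\Aut(\Qb,<)^{n_0}$. This group is also isomorphic to the stabilizer of $n_0-1$ points in $\Aut(\Qb,<)$. By Theorem~\ref{thm:known}\eqref{pt:Q} and Lemma~\ref{lem:large}\eqref{pt:quot}, it is $k_0$-Steinhaus, where $k_0$ is the exponent of $\Aut(\Qb,<)$. Since $W^2\cap U$ is large in $U$, the set $W^{2k_0}$ contains an identity neighborhood of $U$. Altogether, $T_m^\Nb$ has exponent at most $192(m+2)+2k_0$.
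\end{proof}

\section{Hiding the circles}\label{sec:hiding}
Fix a countably infinite set $\Omega$ and put
$$H_m=T_m^\Nb,\qquad L_m=H_m\wr\Sym(\Omega),\qquad G=\prod_{m\geq2}L_m.$$
We regard $L_m$ as a closed permutation group of $\Omega\times\Nb\times\Qb/m\Zb$.

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
Pick $\omega\in\Omega$. The elements of $G$ whose $m$th coordinate fixes $\omega$ form an open subgroup, which maps continuously onto $H_m$. If $G$ were $k$-Steinhaus, then so would be every $H_m$ by Lemma~\ref{lem:large}\eqref{pt:quot}. This contradicts Proposition~\ref{prop:lower}.

Let now $\pi$ be a homomorphism from $G$ to a separable group. Split $\Omega$ into two infinite sets $\Omega'$ and $\Omega''$. Then $G=B'B''\Sigma$ for the closed subgroups
$$B'=\prod_mH_m^{\Omega'},\qquad B''=\prod_mH_m^{\Omega''},\qquad\Sigma=\prod_m\Sym(\Omega).$$
The group $\Sigma$ has ample generics, so $\pi$ is continuous on it. By Lemma~\ref{lem:product} and symmetry, it suffices to treat $B'$.

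The subgroup $H_m\wr\Sym(\Omega')$ is compressible in $L_m$. To see this, partition $\Omega'$ into infinite sets $\Omega_i$, for $i\in\Zb$. Take $t\in\Sym(\Omega')$ with $t\Omega_i=\Omega_{i+1}$ for all $i$, and $f\in\Sym(\Omega)$ with $f\Omega'=\Omega_0$. Then Lemma~\ref{lem:geom} applies with $Y=\Omega'\times\Nb\times\Qb/m\Zb$.

Let $V$ be an identity neighborhood in the target, and choose a large $W\se G$ with $\pi(W^{12})\se V$. By Proposition~\ref{prop:tail}, there is $m_0$ such that $\pi$ maps $\prod_{m\geq m_0}H_m^{\Omega'}$ into $V$. Each of the finitely many remaining factors $H_m^{\Omega'}$ is isomorphic to $H_m$. By Theorem~\ref{thm:exponent}, the map $\pi$ is continuous on each of them, and hence on their product. Therefore $\pi$ maps an identity neighborhood of $B'$ into $V^2$. As $V$ was arbitrary, $\pi$ is continuous on $B'$.
\end{proof}

\section{Oligomorphy}
The group $G$ acts faithfully, as a closed permutation group, on the disjoint union of the invariant sets
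$$\Omega\times\{n\}\times\Qb/m\Zb\qquad(m\geq2,\ n\in\Nb).$$
Its action on the union of finitely many of them is oligomorphic. Indeed, $T_m$ is oligomorphic, and this property is preserved by finite products and by wreath products with $\Sym(\Omega)$. The following proposition therefore applies to $G$.

\begin{prop}\label{prop:oligo}
Let $S$ be the disjoint union of countable sets $S_2,S_3,\ldots$, and let $G\leq\Sym(S)$ be a closed subgroup preserving each $S_r$. Suppose that $G$ acts oligomorphically on each $S_2\cup\cdots\cup S_r$. Then there is a closed, transitive, oligomorphic permutation group $\Gamma$ of a countably infinite set which is a topological semi-direct product $\Phi\rtimes G$, where $\Phi$ has ample generics.
\end{prop}

\begin{proof}
A \textbf{labelling} of a set $A$ is a partial map $\lambda$ which assigns an element of $S_r$ to some of the $r$-tuples of distinct points of $A$, for each $r\geq2$. We view it as a relational structure with one relation for each element of $S$. The finite labelled sets form a Fra\"\i ss\'e class with free amalgamation. Let $(X,\lambda)$ be its limit and let $\Phi$ be the automorphism group of $(X,\lambda)$.

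\smallskip
\textbf{Ample generics.} A finite labelled set $A$ uses finitely many labels. Apply Theorem~\ref{thm:known}\eqref{pt:Herwig} in the corresponding finite language. In the resulting structure $B$, erase all relations on those tuples that have a repeated entry or satisfy more than one relation. This yields a labelled set, leaves $A$ unchanged and retains every automorphism of $B$. By Theorem~\ref{thm:known}\eqref{pt:crit}, the group $\Phi$ has ample generics.

\smallskip
\textbf{The group.} Let $\Gamma$ consist of those $\gamma\in\Sym(X)$ for which there is $g\in G$ with $\lambda\circ\gamma=g\circ\lambda$, as partial maps. Every label occurs in $X$, so $g$ is unique and $p\colon\gamma\mapsto g$ is a continuous homomorphism with kernel $\Phi$. Suppose that $\gamma_j\in\Gamma$ converges to $\gamma\in\Sym(X)$. Then the sequences $p(\gamma_j)$ and $p(\gamma_j)\inv$ are eventually constant at each point of $S$. Thus $p(\gamma_j)$ converges to some $g\in G$, and $\lambda\circ\gamma=g\circ\lambda$. This shows that $\Gamma$ is closed.

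\smallskip
\textbf{A section.} We build $X$ together with an action of $G$, by a Kat\v{e}tov-type iteration. Start with $X_0=\varnothing$. Suppose that $(X_j,\lambda)$ is a countable labelled set on which $G$ acts with open stabilizers and with $\lambda\circ g=g\circ\lambda$ for all $g$. To form $X_{j+1}$, add one new point for each pair $(A,\tau)$, where $A\se X_j$ is finite and $\tau$ is a labelling of $A\sqcup\{*\}$ extending that of $A$. The tuples made of this new point and of points of $A$ are labelled according to $\tau$. All other new tuples remain unlabelled. Extend the action by
$$g(A,\tau)=(gA,\ g\circ\tau\circ g\inv),$$
where $g$ fixes the symbol $*$. The labelling is still equivariant. The stabilizers are still open, because $(A,\tau)$ involves finitely many points and labels.

The union of the $X_j$ realizes every one-point extension of each of its finite subsets, so it is isomorphic to $X$. We obtain a continuous homomorphism $G\to\Gamma$ which is a section of $p$. Hence $\Gamma=\Phi\rtimes G$.

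\smallskip
\textbf{Orbits.} An $r$-tuple of distinct points of $X$ induces a labelling of $\{1,\ldots,r\}$ with values in $S_2\cup\cdots\cup S_r$. By hypothesis, $G$ has finitely many orbits on such labellings. If two tuples induce labellings in the same orbit, then the section allows us to make these labellings equal. The tuples are then related by an element of $\Phi$, since $X$ is homogeneous. Thus $\Gamma$ is oligomorphic. It is transitive because single points carry no label.
\end{proof}

\section{Simplicity}\label{sec:simple}
\subsection{Background on kaleidoscopic groups}
Let $D$ be the Wa\.zewski dendrite of infinite order. Any two distinct points $x,y\in D$ are joined by a unique arc $[x,y]$. We order it from $x$ to $y$ and write $(x,y)$ for this arc without its extremities. Removing a point from $D$ leaves one, two or infinitely many components; the point is accordingly an \textbf{end}, a \textbf{regular point} or a \textbf{branch point}. The set $\Br(D)$ of branch points is countable. Regular points and branch points are both dense in every arc. We denote by $U_x(y)$ the component of $D\setminus\{x\}$ containing $y$. If $x\neq y$ are not ends, we call
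$$C_{x,y}=U_x(y)\cap U_y(x)$$
a \textbf{corridor}. It is a connected open set with boundary $\{x,y\}$.

A coloring of $D$ is a choice, for each $x\in\Br(D)$, of a bijection between the components of $D\setminus\{x\}$ and $\Nb$. It is called kaleidoscopic if, on every arc between branch points, each ordered pair of distinct colors occurs as the colors of the two directions of the arc at some interior branch point. Such colorings exist~\cite[\S3]{DMW}, and we fix one. A homeomorphism $g$ of $D$ then induces at each $x\in\Br(D)$ a permutation $\sigma(g,x)$ of the colors, its \textbf{local action}. For $\Gamma\leq\Sym(\Nb)$, the \textbf{kaleidoscopic group} $\Kal(\Gamma)$ consists of the homeomorphisms all of whose local actions lie in $\Gamma$.

We need the following results; the numbering refers to the preprint version of~\cite{DMW}.

\begin{thm}[Duchesne--Monod--Wesolek]\label{thm:DMW}
Let $\Gamma\leq\Sym(\Nb)$ be closed and put $K=\Kal(\Gamma)$.
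\begin{enumerate}[(i)]
\item The group $K$ is closed in $\Sym(\Br(D))$ and abstractly simple. It is oligomorphic if $\Gamma$ is oligomorphic, and doubly transitive if $\Gamma$ is transitive \textup{\cite[1.1, 1.4, 1.9]{DMW}}.\label{pt:K}
\item For any two corridors, there is a homeomorphism $\ol{C_{x,y}}\to\ol{C_{x',y'}}$ with $x\mapsto x'$ and $y\mapsto y'$ whose local actions in $C_{x,y}$ are trivial \textup{\cite[4.5]{DMW}}.\label{pt:corr}
\item Homeomorphisms of $D$ supported in disjoint open sets patch to a homeomorphism of $D$ \textup{\cite[2.3]{DMW}}.\label{pt:patch}
\item For $x\in\Br(D)$, the map $\sigma(\cdot,x)\colon K_x\to\Gamma$ is a continuous homomorphism. It has a continuous homomorphic section $s_x$ such that $s_x(\gamma)$ is the identity on each component of $D\setminus\{x\}$ whose color is fixed by $\gamma$ \textup{\cite[5.1 and its proof, 5.2]{DMW}}.\label{pt:sec}
\end{enumerate}
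\end{thm}

We also use that the topology of $K$ coincides with that of uniform convergence on $D$~\cite[Proposition~2.4]{DM}. From now on, $\Gamma$ is closed and $K=\Kal(\Gamma)$.

If $U$ is open and connected, then the elements of $K[U]$ have trivial local action at every branch point outside $U$. For disjoint connected open sets $U_n$, point~\eqref{pt:patch} therefore realizes $\prod_nK[U_n]$ as a subgroup of $K$.

\subsection{Ladders and stripes}
A \textbf{ladder} in the corridor $C_{x,y}$ is an increasing sequence $(a_i)_{i\in\Zb}$ of regular points of $(x,y)$ which tends to $x$ at $-\infty$ and to $y$ at $+\infty$. Any finite increasing sequence of regular points of $(x,y)$ extends to a ladder. A homeomorphism $\ol{C_{a,b}}\to\ol{C_{a',b'}}$ is \textbf{admissible} if it sends $a,b$ to $a',b'$ respectively and its local actions in $C_{a,b}$ lie in $\Gamma$. Restrictions of elements of $K$ are admissible, and Theorem~\ref{thm:DMW}\eqref{pt:corr} provides an admissible map between any two corridors.

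\begin{lem}\label{lem:ladder}
Let $(a_i)$ and $(b_i)$ be ladders in $C_{x,y}$. Any family of admissible maps $\ol{C_{a_i,a_{i+1}}}\to\ol{C_{b_i,b_{i+1}}}$ extends to an element of $K[C_{x,y}]$.
\end{lem}

\begin{proof}
The domains form a locally finite closed cover of $C_{x,y}$ and meet only at the points $a_i$. The same holds for the ranges, with the points $b_i$. The maps thus define a homeomorphism of $C_{x,y}$. The sets $\{x\}\cup C_{x,a_i}$ form a neighborhood basis of $x$ in $\ol{C_{x,y}}$, and so do the sets $\{x\}\cup C_{x,b_i}$; likewise at $y$. Hence the extension by the identity is a homeomorphism of $D$. It belongs to $K$ because no $a_i$ is a branch point.
\end{proof}

\begin{lem}\label{lem:band}
If $a<b$ are regular points of $(x,y)$, then $K[C_{a,b}]$ is compressible in $K[C_{x,y}]$.
\end{lem}

\begin{proof}
Take a ladder $(c_i)$ in $C_{a,b}$. Lemma~\ref{lem:ladder} gives $t\in K[C_{a,b}]$ with $t(c_i)=c_{i+1}$ for all $i$, as well as $f\in K[C_{x,y}]$ with $f(a)=c_0$ and $f(b)=c_1$. The sets $t^ifC_{a,b}=C_{c_i,c_{i+1}}$ are disjoint, and Lemma~\ref{lem:geom} applies.
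\end{proof}

A \textbf{striped subgroup} of a corridor is a group $\prod_{i\in\Zb}K[C_{c_{2i},c_{2i+1}}]$, where $(c_i)$ is a ladder in that corridor. The sets $C_{c_{2i},c_{2i+1}}$ are its \textbf{stripes}. The first case of the next lemma adapts a factorization of Truss for $\Aut(\Qb,<)$, see~\cite{Truss,RS}.

\begin{lem}\label{lem:stripes}
Let $U$ be either a corridor or a component of $D\setminus\{x\}$ for some $x\in\Br(D)$. Every $g\in K[U]$ is a product of four elements, each lying in a striped subgroup of a corridor contained in $U$.
\end{lem}

\begin{proof}
\textbf{First case:} $U=C_{x,y}$. We show that two factors suffice. The element $g$ induces an increasing homeomorphism of $(x,y)$ that preserves regular points. Choosing the points successively in both directions, we find a ladder with $a_{i-1}<g(a_i)<a_{i+1}$ for all $i$. Put $b_i=g(a_i)$ if $i\equiv0,1\pmod4$, and $b_i=a_i$ otherwise. This is again a ladder. By Lemma~\ref{lem:ladder}, some $h\in K[U]$ agrees with $g$ on each $C_{a_{4i},a_{4i+1}}$ and is the identity on each $C_{a_{4i+2},a_{4i+3}}$. Then
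$$h\in\prod_iK[C_{a_{4i-1},a_{4i+2}}]\quad\text{and}\quad h\inv g\in\prod_iK[C_{a_{4i+1},a_{4i+4}}],$$
and both groups are striped.

\smallskip
\textbf{Second case:} $U$ is a component of $D\setminus\{x\}$. Pick a regular point $y\in U$. Since $g(y)\in U$, the arcs $[x,y]$ and $[x,g(y)]$ share a non-degenerate initial segment. Hence there is a regular point $a\in(x,y)$ with $g(a)\in(x,y)$. Choose ladders $(a_i)$ and $(b_i)$ in $C_{x,y}$ with $a_0=a$ and $b_i=g(a_i)$ for $i\leq0$. Lemma~\ref{lem:ladder} provides $h\in K[C_{x,y}]$ which agrees with $g$ on $C_{x,a}$. Then $h\inv g$ is supported in $U_a(y)$.

Now take a branch point $p\in(x,a)$ and a regular point $y'$ in a component of $D\setminus\{p\}$ containing neither $x$ nor $a$. We have $U_a(y)\se C_{x,y'}\se U$. It remains to apply the first case to $h\in K[C_{x,y}]$ and to $h\inv g\in K[C_{x,y'}]$.
\end{proof}

\subsection{Away from finitely many points}
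Call a finite non-empty set $F\se\Br(D)$ \textbf{center-closed} if it contains the point $[x,y]\cap[y,z]\cap[z,x]$ for all distinct $x,y,z\in F$. Every finite set of branch points lies in such a set. Each component of $D\setminus F$ is then either a corridor between two points of $F$ or a component of $D\setminus\{x\}$ for some $x\in F$; see~\cite[2.1 and \S4.1]{DMW}. We set
$$N_F=\prod_UK[U]\ \leq\ K_{(F)},$$
where $U$ ranges over the countably many components of $D\setminus F$.

\begin{prop}\label{prop:NF}
For every large $W\se K$, there is a center-closed $F$ with $N_F\se W^{96}$.
\end{prop}

\begin{proof}
By Baire's theorem, $\ol W$ has non-empty interior. Hence the closure of $W^2$ is an identity neighborhood, and it contains $K_{(F)}$ for some center-closed $F$.

By Lemma~\ref{lem:stripes}, every element of $N_F$ is a product of four elements, each lying in a group of the form $E=\prod_UE_U$, where $E_U$ is a striped subgroup of a corridor $C_U\se U$. It suffices to prove $E\se W^{24}$ for every such $E$.

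Enumerate the stripes of all the $E_U$ as $(Y_n)_{n\in\Nb}$, so that $E=\prod_nK[Y_n]$. By choosing a regular point between any two consecutive stripes, we enlarge the $Y_n$ to disjoint corridors $Z_n$. Lemma~\ref{lem:band} shows that $K[Y_n]$ is compressible in $K[Z_n]$. Proposition~\ref{prop:tail} thus gives $n_0$ with
$$\prod_{n\geq n_0}K[Y_n]\se W^{12}.$$

The remaining stripes lie in finitely many of the corridors $C_U$, say $C_{x_l,y_l}$ for $1\leq l\leq r$. Choose regular points $a'_l<a_l<b_l<b'_l$ in $(x_l,y_l)$ such that these stripes are covered by the sets $B_l=C_{a_l,b_l}$. Put $B'_l=C_{a'_l,b'_l}$, so that $\ol{B_l}\se B'_l$. By Lemmas~\ref{lem:band} and~\ref{lem:corner}, there is
$$h\in\prod_lK[C_{x_l,y_l}]\leq K_{(F)}\quad\text{with}\quad\prod_lK[hB'_l]\se W^8.$$
The set of $w\in K$ such that $w(\ol{B_l})\se hB'_l$ for all $l$ is open and contains $h$. By the choice of $F$, it contains some $w\in W^2$. This $w$ conjugates $\prod_lK[B_l]$ into $W^8$. Therefore $\prod_{n<n_0}K[Y_n]\se W^{12}$, and $E\se W^{24}$.
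\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the group of Theorem~\ref{thm:wreath}, and let $\Gamma=\Phi\rtimes G$ be the group provided by Proposition~\ref{prop:oligo}. Both $\Phi$ and $G$ have automatic continuity, and hence so does $\Gamma$ by Lemma~\ref{lem:product}. View $\Gamma$ as a subgroup of $\Sym(\Nb)$ and put $K=\Kal(\Gamma)$. By Theorem~\ref{thm:DMW}\eqref{pt:K}, this is a closed, simple, doubly transitive and oligomorphic permutation group of the countable set $\Br(D)$.

The stabilizer of a branch point is open in $K$. It maps continuously onto $\Gamma$, and hence onto $G$. Since $G$ is not Steinhaus, neither is $K$, by Lemma~\ref{lem:large}\eqref{pt:quot}.

Finally, let $\pi$ be a homomorphism from $K$ to a separable group, and let $V$ be an identity neighborhood in the target. Lemma~\ref{lem:large}\eqref{pt:hom} and Proposition~\ref{prop:NF} give a center-closed $F$ with $\pi(N_F)\se V$. For $g\in K_{(F)}$, define
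$$s(g)=\prod_{x\in F}s_x\big(\sigma(g,x)\big).$$
The permutation $\sigma(g,x)$ fixes the color of every component of $D\setminus\{x\}$ that meets $F$. The factor indexed by $x$ is therefore supported in the union of the components of $D\setminus\{x\}$ that miss $F$. It follows that the factors commute and that $s(g)$ fixes $F$ pointwise, with the same local actions as $g$ at the points of $F$. Thus $s(g)\inv g$ preserves each component of $D\setminus F$, and so it belongs to $N_F$.

Each homomorphism $\pi\circ s_x$ is continuous, because $\Gamma$ has automatic continuity. As $F$ is finite, we have $\pi(s(g))\in V$ for all $g$ in some identity neighborhood of the open subgroup $K_{(F)}$. For these $g$,
$$\pi(g)=\pi(s(g))\,\pi\big(s(g)\inv g\big)\in V^2.$$
Since $V$ was arbitrary, $\pi$ is continuous.
\end{proof}

\end{document}
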